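\documentclass[11pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Sharp extrapolation and sharp metric Poincar\'e constants for graphs}
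\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}: 05C12, 05C48, 05C80, 46B85.}

\begin{abstract}
We determine when Matou\v{s}ek's extrapolation holds in every metric space with constants that do not depend on the graph. For $0<p<q$, the inequality $\gamma(G,\varrho^q)\lesssim\gamma(G,\varrho^p)^{q/p}$ is universally valid if and only if $q\ge p^2$, and the inequality $\gamma(G,\varrho^p)\lesssim\gamma(G,\varrho^q)$ is universally valid if and only if $p\le1$. In the remaining cases we find the optimal power of the Cheeger constant that is lost. We also show that, for the worst fixed $N$-point target, the Poincar\'e constant of a random $d$-regular graph on $n$ vertices is asymptotic to $\min\{\log_{d-1}n,\,2\log_{d-1}\log N\}$, and we determine the order of the least distortion of such a graph into a fixed $N$-point space for every $N\ge n$. These results sharpen both main theorems of a paper of Altschuler, Dodos, Tikhomirov and Tyros, and answer the two questions raised in its introduction.
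\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G=(V_G,E_G)$ be a $d$-regular graph. Its Cheeger constant $h(G)$ is the minimum of $e(S,S^\complement)/|S|$ over nonempty sets $S$ with $|S|\le|V_G|/2$, where $e(S,S^\complement)$ counts the edges leaving $S$. We write $\kappa(G):=d/h(G)$. The expansion of $G$ relative to a metric space is measured by the following invariant, which was studied systematically by Mendel and Naor \cite{MN14}.

\begin{definition}[Nonlinear spectral gap]
For a metric space $\cM=(M,\varrho)$ and $p>0$, let $\gamma(G,\varrho^p)$ be the least $\gamma$ such that every $f\colon V_G\to M$ satisfies
\[ \frac1{|V_G|^2}\sum_{u,v\in V_G}\varrho\big(f(u),f(v)\big)^p\le\frac{\gamma}{|E_G|}\sum_{\{u,v\}\in E_G}\varrho\big(f(u),f(v)\big)^p. \]
\end{definition}

All metric spaces below have at least two points. When $G$ and $\cM$ are understood, we abbreviate $\gamma_p:=\gamma(G,\varrho^p)$ and $\kappa:=\kappa(G)$.

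For normed targets there is a rich theory of these constants; see the survey \cite{Es22} and, for recent progress, \cite{Po26}. For arbitrary targets, the strongest results known to us are the two main theorems of Altschuler, Dodos, Tikhomirov and Tyros \cite{ADTT}. One compares different exponents, and the other estimates $\gamma(G,\varrho)$ for random $G$. We prove sharp forms of both.

\subsection{Extrapolation in metric spaces}

If $\cM$ is a normed space and $1\le p\le q$, then every regular graph satisfies
\begin{equation}\label{eq:normed}
\gamma_p\lesssim_{p,q}\gamma_q\qquad\text{and}\qquad\gamma_q\lesssim_{p,q}\gamma_p^{q/p}.
\end{equation}
Comparisons of this kind go back to Matou\v{s}ek \cite{Ma97}; for \eqref{eq:normed}, see de Laat--de la Salle \cite{dLdS21} and Naor \cite[Remark 47]{Na21}. By \cite[Theorem 1.2]{ADTT}, both inequalities extend to all metric spaces if the constants may depend on $d$ and $h(G)$. The explicit form of that theorem contains the term $\exp(64\cdot4^q\kappa\log d)$, and \cite[Remark 1.3]{ADTT} asks whether any dependence on the graph is needed. Our first two theorems settle this for every pair of exponents.

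\begin{theorem}[Extrapolation]\label{thm:extra}
Let $G$ be a connected regular graph, let $\cM$ be a metric space, and let $1\le p\le q<\infty$. Then
\begin{enumerate}
\item[(i)] $\gamma_p\lesssim_{p,q}\kappa^{p-1}\,\gamma_q$;
\item[(ii)] $\gamma_q^{1/q}\le\gamma_p^{1/p}+8q\kappa$;
\item[(iii)] if $q\ge p^2$, then $\gamma_q\lesssim_{p,q}\gamma_p^{q/p}$.
\end{enumerate}
\end{theorem}

The power of $\kappa$ in (i) is optimal, and so is the one in (ii) whenever (iii) does not apply. This is already so for cubic graphs.

\begin{theorem}[Optimality]\label{thm:counter}
Fix $d\ge3$ and $1<p<q$. Taking suprema over connected $d$-regular graphs and finite metric spaces, we have
\begin{enumerate}
\item[(i)] $\sup\gamma_p/(\kappa^\theta\gamma_q)=\infty$ for every $0\le\theta<p-1$;
\item[(ii)] if $q<p^2$, then $\sup\gamma_q/(\gamma_p^{q/p}+\kappa^\theta)=\infty$ for every $0\le\theta<q$.
\end{enumerate}
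\end{theorem}

When $p<1$, the function $\varrho^p$ is a metric, and Theorem \ref{thm:extra} applies to it with the exponents $1$ and $q/p$. We therefore obtain the following characterization.

\begin{corollary}
Let $0<p<q$. The first inequality in \eqref{eq:normed} holds for all connected regular graphs and all metric spaces if and only if $p\le1$. The second one does if and only if $q\ge p^2$.
\end{corollary}

\begin{remark}
For Hadamard spaces, the setting of a question of Eskenazis, Mendel and Naor recalled in \cite[Section 1.1]{ADTT}, the same arguments give \eqref{eq:normed} in full; see Remark \ref{rem:hadamard}. Also, since $\kappa\le2\min\{\gamma_p,\gamma_q\}$, Theorem \ref{thm:extra} yields the graph-free bounds $\gamma_p\lesssim_{p,q}\gamma_q^{\,p}$ and $\gamma_q\lesssim_{p,q}\gamma_p^{\,q}$. We do not determine the best exponents in bounds of this type when \eqref{eq:normed} fails. For the first one, Subsection \ref{sec:down} shows that the best exponent lies in $[2-1/p,\,p]$.
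\end{remark}

\subsection{Poincar\'e constants of random graphs}

Let $G(n,d)$ be the set of $d$-regular graphs on $[n]$, with the uniform probability measure; throughout, $n>d$ and $dn$ is even. For a fixed $N$-point target, \cite[Theorem 1.5]{ADTT} gives $\gamma(G,\varrho)\le C_d\min\{\log n,\log\log N\}$ with high probability, for a large unspecified $C_d$, and the order of this bound is shown there to be optimal. We identify the leading constant, for all degrees and all exponents.

\begin{theorem}[Sharp Poincar\'e constant]\label{thm:random}
For every $d\ge3$ and $\eps\in(0,1)$ there are $C,\tau>0$ with the following properties. Let $N\ge3$, and set
\[ \Lambda:=\min\{\log_{d-1}n,\ 2\log_{d-1}\log N\}. \]
\begin{enumerate}
\item[(i)] For every $N$-point metric space, a random $G\in G(n,d)$ satisfies
\[ \gamma(G,\varrho^p)^{1/p}\le(1+\eps)\Lambda+Cp\qquad\text{for all }p\ge1 \]
with probability at least $1-Cn^{-\tau}$. If $N\le n^{1/3}$, then with the same probability this holds for all $N$-point metric spaces simultaneously.
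\item[(ii)] There is an $N$-point metric space, depending only on $d$ and $N$, such that every $G\in G(n,d)$ satisfies $\gamma(G,\varrho^p)^{1/p}\ge(1-\eps)\Lambda-C$ for all $p\ge1$.
\end{enumerate}
\end{theorem}

\subsection{Application to bi-Lipschitz distortion}

Let $c_\cM(G)$ be the least $D$ for which some $f\colon V_G\to M$ and $s>0$ satisfy $\frac sD\dist_G(u,v)\le\varrho(f(u),f(v))\le s\dist_G(u,v)$ for all $u,v$. For random $G$ and a fixed $N$-point space, \cite[Corollary 1.8]{ADTT} gives $c_\cM(G)\gtrsim_d\log n/\min\{\log n,\log\log N\}$. This is proved there to be optimal when $N\ge n^{\log^cn}$ with $c>2$. The remaining range, and in particular $N=n^{O(1)}$, is posed as an open question in \cite[Remark 1.9]{ADTT}. The closest result in that range is due to Altschuler and Tikhomirov \cite{AT25}, and concerns normed spaces of logarithmic dimension.

\begin{theorem}[Optimal distortion]\label{thm:dist}
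For every $d\ge3$ and $\eps\in(0,1)$ there are $C,\tau>0$ with the following properties. Let $N\ge n$, and set $\lambda:=2\log_{d-1}(\log N/\log n)$.
\begin{enumerate}
\item[(i)] For every $N$-point metric space $\cM$, a random $G\in G(n,d)$ satisfies
\[ c_\cM(G)\ge(1-\eps)\,\frac{\log_{d-1}n}{\lambda+C} \]
with probability at least $1-Cn^{-\tau}$.
\item[(ii)] There is an $N$-point metric space $\cM$ such that every connected $G\in G(n,d)$ satisfies $c_\cM(G)\le\max\big\{1,\diam(G)/\max\{1,\lambda-C\}\big\}$.
\end{enumerate}
\end{theorem}

A random $d$-regular graph has diameter $(1+o(1))\log_{d-1}n$ with high probability \cite{BF82}. Hence, for every $N\ge n$, the least distortion that a fixed $N$-point space can offer is
\[ \Theta_d\bigg(1+\frac{\log n}{\log(1+\log N/\log n)}\bigg). \]
It is $\Theta(\log n)$ for fixed $d$ and polynomial $N$. If $\log N/\log n\to\infty$, it is asymptotic to $\max\{1,\log_{d-1}n/\lambda\}$.

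\section{Outline of the proofs}

\subsection{Extrapolation}
The distance between two random points in the image of $f$ concentrates around its mean (Lemma \ref{lem:scalar}). This is a quantitative version of the dichotomy between concentrated and non-concentrated maps in \cite{ADTT}. It gives part (ii) of Theorem \ref{thm:extra} at once, and part (i) after a truncation. For part (iii) we need a substitute for line segments. We use a cheapest chain across an annulus, where a step of length $t$ costs $t^p$, and we round $f$ randomly onto that chain. The rounding raises the relative length of a long edge to the power $p$, which explains the exponent $p^2$.

\subsection{Counterexamples}
We take a random lift of a small weighted graph, and we map the lift into a cone over itself. Cones over graphs of large girth were also used as targets in \cite{MN15}. The main point is a rigidity property: up to a negligible error, every map either stays near the identity or behaves like a map defined on the small graph, and passing from one behavior to the other is expensive. We then choose the weights so that the identity has small energy for one exponent only.

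\subsection{Random graphs}
As in \cite{ADTT}, we record $f$ only on a sparse set of seeds, and we reserve a few edges whose matching is still random; for earlier uses of seeds, see \cite{AT25}. We assign the seeds so that the two seeds of a reserved edge are distributed like the endpoints of a non-backtracking walk of length $2r+1$. A computation of expectations then replaces the analysis of typical vertices in \cite{ADTT}, and loses nothing in the leading term. In Theorem \ref{thm:dist} the event to be excluded is rarer, which gains a factor $\log n$ in the union bound. The extremal spaces are built from truncated distance vectors; compare \cite{EGG21} and \cite[Section 11]{ADTT}. Equipping these vectors with a path metric, rather than the $\ell_\infty$ metric, produces the factor $2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Subscripts indicate the parameters on which $C$ may depend.

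For a regular graph $G$, let $U,U'$ be independent uniform vertices. Let $(Z_0,Z_1,\dots)$ be the non-backtracking random walk started at a uniform vertex; each $(Z_i,Z_{i+1})$ is a uniform oriented edge. For a map $f$ on $V_G$, define the random variables
\[ \nabla f:=\varrho\big(f(Z_0),f(Z_1)\big),\qquad\Delta f:=\varrho\big(f(U),f(U')\big). \]
Thus $\gamma_p^{1/p}=\sup_f\|\Delta f\|_p/\|\nabla f\|_p$. Maps with two values show that $1\le\kappa\le2\gamma_p$. If $d\ge3$, a ball of radius $r$ in a $d$-regular graph has at most $3(d-1)^r$ vertices.

\subsection{A scalar inequality}
The first part of the next lemma is Matou\v{s}ek's argument \cite{Ma97}.

\begin{lemma}\label{lem:scalar}
Let $G$ be a connected regular graph, and let $p\ge1$. If $\phi\colon V_G\to[0,\infty)$ vanishes on at least half of the vertices, then $\|\phi\|_p\le p\kappa\|\nabla\phi\|_p$. Moreover, every map $f$ from $V_G$ into a metric space satisfies
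\begin{equation}\label{eq:conc}
\|\Delta f-\E\Delta f\|_p\le8p\kappa\|\nabla f\|_p.
\end{equation}
\end{lemma}

\begin{proof}
Integrating the definition of $h(G)$ over the level sets of $\phi^p$ gives
\[ \E\phi^p\le\kappa\,\E\big(\phi(Z_0)^p-\phi(Z_1)^p\big)_+\le p\kappa\,\E\big[\phi(Z_0)^{p-1}\nabla\phi\big]\le p\kappa\|\phi\|_p^{p-1}\|\nabla\phi\|_p. \]
For a real function $\phi$ with median $m$, apply this to $(\phi-m)_\pm$ to get $\|\phi-\E\phi\|_p\le4p\kappa\|\nabla\phi\|_p$. Use the last inequality for $v\mapsto\varrho(f(u),f(v))$, for each fixed $u$, and then for $u\mapsto\E\varrho(f(u),f(U'))$. Along an edge, each of these functions changes by at most $\nabla f$. This proves \eqref{eq:conc}.
\end{proof}

\subsection{Random regular graphs}
In the pairing model, each vertex of $[n]$ carries $d$ half-edges, and these are matched uniformly at random. The resulting multigraph is simple with probability at least $c_d>0$, and conditionally on this event it is uniform on $G(n,d)$; see \cite{Wo99}. We use three further facts.
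\begin{enumerate}
\item[(F1)] For every $\delta>0$ there is $\tau>0$ such that, with probability $1-O_{d,\delta}(n^{-\tau})$, all adjacency eigenvalues of $G$ except the top one have modulus at most $2\sqrt{d-1}+\delta$ \cite{Fr08,Bo20}. For small $\delta$, Cheeger's inequality then gives $\kappa\lesssim_d1$.
\item[(F2)] Let $F$ be a uniform perfect matching of a set of size $2\ell$, and let $\psi$ be a $[0,1]$-valued function of pairs. The average of $\psi$ over $F$ differs from its average over all pairs by $\delta$ or more with probability at most $2e^{-\delta^2\ell/8}$ \cite[Theorem 2.19]{Wo99}.
\item[(F3)] If $(d-1)^r\le\sqrt n$, the expected number of vertices whose ball of radius $r+1$ does not induce a tree is $O_d((d-1)^{2r})$. Indeed, exploring one ball exposes $O_d((d-1)^r)$ pairs, and each closes a cycle with probability $O_d((d-1)^r/n)$.
\end{enumerate}

\part{Extrapolation in metric spaces}

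In this part, implied constants depend only on $p,q$ and, in Sections \ref{sec:lifts} and \ref{sec:examples}, on $d$.

\section{Proof of Theorem \ref{thm:extra}}

Part (ii) follows from \eqref{eq:conc} with the exponent $q$, since $\E\Delta f\le\|\Delta f\|_p\le\gamma_p^{1/p}\|\nabla f\|_q$.

\subsection{Proof of part (i)}
Let $f$ be nonconstant, and rescale the metric so that $\E\Delta f=1$. Put $\eps:=\|\nabla f\|_p$. If $8p\kappa\eps\ge1/100$, then \eqref{eq:conc} gives $\|\Delta f\|_p^p\lesssim\kappa^p\eps^p\lesssim\kappa^{p-1}\gamma_q\eps^p$, as required.

Otherwise $\|\Delta f-1\|_p\le1/100$, and it suffices to show that $1\lesssim\kappa^{p-1}\gamma_q\eps^p$. Choose $z\in f(V_G)$ such that $g:=\varrho(f(\cdot),z)$ satisfies $\|g-1\|_1\le1/100$. Then $\PP[g>2]\le1/100$, and Lemma \ref{lem:scalar} applied to $(g-2)_+$ gives $\PP[g>3]\le(p\kappa\eps)^p$.

For $\theta$ uniform in $[3,4]$, let $f_\theta$ equal $f$ on $\{g\le\theta\}$ and $z$ elsewhere. For every $\theta$ we have $\PP[\Delta f_\theta\ge1/2]\ge1/2$, and so $1\lesssim\gamma_q\|\nabla f_\theta\|_q^q$. Edges inside $\{g\le\theta\}$ have length at most $8$, and contribute at most $8^{q-p}\eps^p$ to $\|\nabla f_\theta\|_q^q$. An edge leaving this set has $f_\theta$-length at most $4$. By H\"older's inequality, the expected proportion of such edges is at most
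\[ \E\big[\nabla f\cdot\one_{\{\max(g(Z_0),g(Z_1))>3\}}\big]\le\eps\,\big(2\PP[g>3]\big)^{1-1/p}\lesssim\kappa^{p-1}\eps^p. \]
Averaging over $\theta$ completes the proof. \qed

\subsection{Proof of part (iii)}
Given $f$ and $z\in M$, put $g:=\varrho(f(\cdot),z)$. Let $N_r$ be the event that $\max(g(Z_0),g(Z_1))>r$ and $\min(g(Z_0),g(Z_1))<2r$.

\begin{lemma}[Rounding onto a chain]\label{lem:chain}
If $r,\tau>0$ and $\PP[g\le r]\ge1/2$, then
\[ r^p\,\PP[g\ge2r]\lesssim\gamma_p\,\E\Big[\one_{N_r}\min\big\{r^p,\ \tau^p\max(1,\nabla f/\tau)^{p^2}\big\}\Big]. \]
\end{lemma}

\begin{proof}
We may assume that $\{g\ge2r\}$ is nonempty. Let a step of length $t$ between distinct points of $f(V_G)$ cost $c(t):=\max(t,\tau)^p$. Take a cheapest chain $y_0,\dots,y_k$ in $f(V_G)$ from $f(\{g\le r\})$ to $f(\{g\ge2r\})$. Let $s_i:=\varrho(y_{i-1},y_i)$ and $\lambda_i:=c(s_1)+\dots+c(s_i)$. By minimality, $y_0,\dots,y_{k-1}$ lie within distance $2r$ of $z$. Hence $\rho:=\varrho(y_0,y_k)\ge r$, and the chain has diameter at most $4\rho$.

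Let $\phi(v)$ be the least cost of a chain from $f(\{g\le r\})$ to $f(v)$, truncated at $\lambda_k$. Choose $\theta_i$ uniformly in $(\lambda_{i-1},\lambda_i)$, and set $f'(v):=y_j$, where $j$ is the number of indices $i$ with $\theta_i<\phi(v)$. Then $f'=y_0$ on $\{g\le r\}$ and $f'=y_k$ on $\{g\ge2r\}$. Consequently,
\[ \rho^p\,\PP[g\ge2r]\le\gamma_p\,\E\big[\one_{N_r}(\nabla f')^p\big]. \]
Consider an edge $\{u,v\}$ of $f$-length $t$. The interval $I$ between $\phi(u)$ and $\phi(v)$ has length at most $c(t)$, and the $f'$-length of the edge is at most $\sum_is_i\one_{\{\theta_i\in I\}}$. Since $s_i\le\tau^{1-p}c(s_i)$, the indices with $(\lambda_{i-1},\lambda_i)\subseteq I$ contribute at most $\tau^{1-p}c(t)$ to this sum. At most two other indices can contribute, and each satisfies $\E[s_i^p\one_{\{\theta_i\in I\}}]\le s_i^pc(t)/c(s_i)\le c(t)$. So the expected $p$-th power of the $f'$-length is
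\[ \lesssim\big(\tau^{1-p}c(t)\big)^p+c(t)\lesssim\tau^p\max(1,t/\tau)^{p^2}. \]
It is also at most $(4\rho)^p$. Multiplying by $(r/\rho)^p\le1$ gives the lemma.
\end{proof}

Now let $q\ge p^2$, let $f$ be nonconstant, and put $R:=\gamma_p^{1/p}\ge1/2$. Choose $z\in f(V_G)$ with $\|g\|_p\le\|\Delta f\|_p\le R\|\nabla f\|_q$. Set $r_j:=2^{j+1}R\|\nabla f\|_q$ for $j\ge0$, so that $\PP[g>r_0]\le1/2$. The finite sum $\Sigma:=\sum_jr_j^q\,\PP[g>r_j]$ satisfies
\[ \|\Delta f\|_q^q\lesssim r_0^q+\Sigma\qquad\text{and}\qquad\Sigma\le r_0^q+2^q\sum_jr_j^q\,\PP[g\ge2r_j]. \]
Apply Lemma \ref{lem:chain} with $r=r_j$ and $\tau=\eps r_j/R$, where $\eps\in(0,1)$. Use the first term of the minimum when $\nabla f>r_j$, and the second one otherwise. As $p^2\le q$, we get
\[ r_j^q\,\PP[g\ge2r_j]\lesssim R^pr_j^q\,\PP[\nabla f>r_j]+\eps^pr_j^q\,\PP[N_{r_j}]+\eps^{p-q}R^q\,\E\big[(\nabla f)^q\one_{N_{r_j}\cap\{\nabla f\le r_j\}}\big]. \]
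The last event forces $r_j<\max(g(Z_0),g(Z_1))<3r_j$, so it occurs for at most two values of $j$. Also, $\PP[N_{r_j}]\le2\PP[g>r_j]$. Summing over $j$ yields $\Sigma\lesssim\eps^p\Sigma+\eps^{p-q}R^q\|\nabla f\|_q^q$. For a small enough $\eps=\eps(p,q)$ the first term is absorbed, and $\|\Delta f\|_q^q\lesssim R^q\|\nabla f\|_q^q$ follows. \qed

\begin{remark}[Hadamard spaces]\label{rem:hadamard}
Let $\gamma_s^\R$ be the Poincar\'e constant for the target $\R$. The proof of \eqref{eq:conc} also gives $\|\Delta f-\E\Delta f\|_s\le2(\gamma_s^\R)^{1/s}\|\nabla f\|_s$. If $\cM$ is geodesic, then $\gamma_s^\R\le\gamma_s$, and \eqref{eq:normed} for $\R$ yields $\gamma_q^{1/q}\le\gamma_p^{1/p}+2(\gamma_q^\R)^{1/q}\lesssim\gamma_p^{1/p}$. If $\cM$ is a Hadamard space, repeat the proof of part (i) with this concentration bound, replacing $f_\theta$ by the composition of $f$ with the $1$-Lipschitz projection onto the ball of radius $3$ around $z$. The result is $\gamma_p\lesssim\gamma_p^\R+\gamma_q\lesssim\gamma_q$.
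\end{remark}

\section{Random lifts}\label{sec:lifts}

\subsection{Weighted graphs and templates}
For a finite loopless graph with edge weights $w$, put $\mu(v):=\sum_uw_{uv}$ and, for $s\ge1$,
\[ \cE_s(f):=\sum_{\{u,v\}}w_{uv}\,\varrho\big(f(u),f(v)\big)^s,\qquad\cV_s(f):=\inf_{z\in M}\sum_v\mu(v)\,\varrho\big(f(v),z\big)^s. \]
Let $\gamma^*(w,\varrho^s):=\sup_f\cV_s(f)/\cE_s(f)$, and let $\kappa(w)$ be the value of $\gamma^*$ for a two-point target. We have $\gamma^*\gtrsim_s\kappa(w)\ge1$. For a regular graph $G$ with unit weights, $\gamma^*\asymp_s\gamma(G,\varrho^s)$ and $\kappa(w)=\kappa(G)$.

\begin{definition}[Templates]
A \emph{template} consists of a connected weighted graph $w$ on a set $X\cup\{o\}$, radii $r_x>0$ for $x\in X$, a number $\eta\in[0,1]$, and positive lengths $t_2(xy)\ge t_1(xy)\ge|r_x-r_y|$ for the edges $xy$ inside $X$. Its \emph{complexity} is the least $\Theta\ge\max\{10,|X|\}$ such that all edge weights, radii and lengths lie in $[1/\Theta,\Theta]$. We set $t:=t_1+\eta t_2$ inside $X$, $t(xo):=r_x$, and
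\[ \beta_s:=\max_{\emptyset\neq A\subseteq X}\ \frac{\sum_{x\in A}\mu(x)r_x^s}{\sum_{x\in A,\,y\notin A}w_{xy}r_x^s}, \]
where $y$ may equal $o$.
\end{definition}

Given $n$, let $V_x:=\{x\}\times[n]$ for $x\in X$, let $V_o:=\{o\}$, and let $M$ be the union of these sets. Put $r(u):=r_x$ on $V_x$, and $r(o):=0$. A \emph{lift} is a graph $H$ on $M\setminus\{o\}$ each of whose edges lies over an edge of the template. Its edges inherit the lengths $t_1,t_2$. For $i=1,2$, define
\[ \varrho_i^H(u,v):=\min\big\{r(u)+r(v),\ \text{least $t_i$-length of a path from $u$ to $v$ in }H\big\}. \]
This is the path metric obtained by joining each $u$ to $o$ by an edge of length $r(u)$. Note that $|r(u)-r(v)|\le\varrho_1^H(u,v)\le\varrho_2^H(u,v)$. The target will be $M$ with the metric $\varrho:=\varrho_1^H+\eta\varrho_2^H$.

\begin{proposition}[Transfer]\label{prop:lift}
Let $d\ge3$ and $1\le p\le q$. For every template of complexity $\Theta$, there are a lift $H$ and a connected $d$-regular graph $G$ such that the following hold for $s\in\{p,q\}$.
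\begin{enumerate}
\item[(a)] Any two vertices of $H$ are joined by at most one path of $t_1$-length at most $2\Theta$.
\item[(b)] $\kappa(G)\lesssim\kappa(w)$.
\item[(c)] $\gamma(G,\varrho^s)\gtrsim\sum_{x\in X}\mu(x)r_x^s\big/\sum_{\{x,y\}}w_{xy}t(xy)^s$.
\item[(d)] $\gamma(G,\varrho^s)\lesssim(\log\Theta)^s\big(\gamma^*(w,\varrho^s)+\beta_s\big)$.
\end{enumerate}
\end{proposition}

The rest of this section proves the proposition. The last step uses Theorem \ref{thm:random}(i), whose proof does not depend on this section.

\subsection*{Step 1: the lift}
Let $n:=\lceil\exp(\Theta^C)\rceil$, with $C=C(p,q)$ large. Put $D:=\log^2n$, $\eps:=(\log n)^{-1/10}$ and $k:=\lceil2\Theta^2\rceil$. A quantity is \emph{negligible} if it is at most $\Theta^{O(1)}\eps$, with an exponent that does not depend on $C$. Form the lift $H_0$ by including each admissible pair independently with probability $D/n$. The following hold with probability close to $1$.
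\begin{enumerate}
\item[(R1)] For each edge $xy$ inside $X$, every $u\in V_x$ has $(1\pm\eps)D$ neighbors in $V_y$.
\item[(R2)] Every set $W$ with $|W|\le\sqrt\eps\,n$ spans at most $3\sqrt\eps\,D|W|$ edges.
\item[(R3)] At most $\sqrt n$ edges lie on cycles of length at most $2k$.
\end{enumerate}
Here (R1) and (R2) follow from Chernoff's inequality and a union bound, since $\eps^2D\gg\log|M|$. For (R3), the expected number of such edges is at most $\sum_{j\le2k}(\Theta D)^j\le n^{1/4}$.

Obtain $H$ by deleting the edges in (R3), and write $\varrho_i:=\varrho_i^H$. A path of $t_1$-length at most $2\Theta$ has at most $k$ edges, so (a) holds. By (R1), balls of radius $k$ in $H$ have at most $\sqrt n$ vertices. Hence
\begin{equation}\label{eq:generic}
\text{for each $z\in M$, all but at most $\sqrt n$ points $u$ satisfy }\varrho_1(u,z)\ge r(u).
\end{equation}

We use two systems of weights on $M$. The complete weights $\bar w$ give each pair in $V_x\times V_y$ the weight $w_{xy}/(|V_x||V_y|)$. The sparse weights $\tilde w$ agree with $\bar w$ on pairs containing $o$, give each edge of $H_0$ over $xy$ the weight $w_{xy}/(Dn)$, and vanish on the other pairs. By (R1), $\tilde\mu(u)\asymp\bar\mu(u)=\mu(x)/|V_x|$ for $u\in V_x$. Below, $\cE_s,\cV_s$ refer to $\tilde w$, and $\bar\cE_s,\bar\cV_s$ refer to $\bar w$.

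For the identity map, \eqref{eq:generic} gives $\cV_s\gtrsim\sum_x\mu(x)r_x^s$. Also $\cE_s\lesssim\sum w_{xy}t(xy)^s$, because the deleted edges contribute negligibly. Thus $\gamma^*(\tilde w,\varrho^s)$ satisfies the lower bound in (c).

\subsection*{Step 2: leaving one edge out}
The metric depends on $H_0$, which prevents a direct union bound over maps. The next claim removes this dependence. Fix an edge $xy$ inside $X$, and let $\Omega$ be the set of pairs between $V_x$ and $V_y$. Let $\Phi$ be a fixed family of at most $\exp(n\log^{3/2}n)$ functions $\phi(e,K)\in[0,1]$, where $e\in\Omega$ and $K$ is a lift. Assume that each $\phi(e,\cdot)$ is nonincreasing under inclusion, and that every $K$ contains a \emph{certificate}: a subgraph $K'$ with at most $k$ edges and $\phi(e,K')=\phi(e,K)$.

\begin{claim}\label{cl:loo}
Outside an event of probability at most $e^{-n/2}$, if {\rm(R1)} holds, then every $\phi\in\Phi$ satisfies
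\[ \frac1{n^2}\sum_{e\in\Omega}\phi(e,H_0)\le\frac1{Dn}\sum_{e\in\Omega\cap H_0}\phi(e,H_0-e)+O(k\eps). \]
\end{claim}

\begin{proof}
Put each edge of $\Omega\cap H_0$ into a set $F$ independently with probability $\eps$, and let $K:=H_0\setminus F$. Given $K$, the pairs in $\Omega\setminus K$ belong to $F$ independently, each with probability at least $\eps D/n$. By Chernoff's inequality, with probability at least $1-|\Phi|e^{-\eps^3Dn/2}\ge1-e^{-n}$, all $\phi\in\Phi$ satisfy
\[ \sum_{e\in F}\phi(e,K)\ge\frac{\eps D}{n}\sum_{e\in\Omega\setminus K}\phi(e,K)-\eps^2Dn. \]
By Markov's inequality, outside an event of probability $e^{-n/2}$, this holds with conditional probability at least $1-\eps^2$ given $H_0$. Fix such an $H_0$ satisfying (R1). Since $\phi(e,K)\ge\phi(e,H_0)$ and $|\Omega\cap H_0|\le2Dn$,
\[ \E_F\sum_{e\in F}\phi(e,K)\ge\frac{\eps D}n\sum_{e\in\Omega}\phi(e,H_0)-O(\eps^2Dn). \]
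On the other hand, given that $e\in F$, the set $F$ avoids a fixed certificate in $H_0-e$ with probability at least $1-k\eps$. So the left-hand side is at most $\eps\sum_{e\in\Omega\cap H_0}(\phi(e,H_0-e)+k\eps)$. Divide by $\eps Dn$.
\end{proof}

We apply the claim, for every $xy$, to the indicators of all cuts of $M$ and to the functions
\[ \phi(\{u,v\},K):=(2\Theta)^{-s}\,\one_{\{u,v\}\not\subseteq\cA}\ \varrho_i^{K\setminus Y}\big(f(u),f(v)\big)^s. \]
Here $f\colon M\to M$, $\cA\subseteq M$, $i\in\{1,2\}$ and $s\in\{p,q\}$ are arbitrary, and $Y$ is any set of at most $\sqrt n$ pairs. There are $\exp(O(\Theta n\log n))$ such functions. A shortest path, or the empty graph, serves as a certificate. We fix $H_0$ satisfying (R1)--(R3) and all these conclusions, and we use them with $Y=H_0\setminus H$.

\subsection*{Step 3: rigidity}
We show that $\gamma^*(\tilde w,\varrho^s)\lesssim\Gamma:=\gamma^*(w,\varrho^s)+\beta_s$. Note that nonzero distances lie in $[1/\Theta,4\Theta]$, and that $\Gamma\le\Theta^{O(1)}$ because the template is connected. Let $f\colon M\to M$.

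Suppose first that $W:=\{u\colon f(u)\neq f(o)\}$ has at most $\sqrt\eps\,n$ points. The sum $\sum_{u\in W}\tilde\mu(u)\varrho(f(u),f(o))^s$ is at least $\Theta^{-O(1)}|W|/n$. By (R2), edges inside $W$ account for at most $\Theta^{O(1)}\sqrt\eps\,|W|/n$ of it, and the rest is at most $\cE_s(f)$. Hence $\cV_s(f)\le2\cE_s(f)$.

Otherwise $\cV_s(f)\ge\Theta^{-O(1)}\sqrt\eps$, so negligible errors can be absorbed into $\cV_s(f)$. Call a point \emph{anchored} if it belongs to
\[ \cA:=\{u\neq o\colon\varrho_1(f(u),u)\le r(u)/2\}. \]
If $e=\{u,v\}$ is an edge of $H_0$ and $u\notin\cA$, then
\begin{equation}\label{eq:six}
\varrho_i^{H-e}\big(f(u),f(v)\big)\le6\,\varrho_i\big(f(u),f(v)\big).
\end{equation}
Indeed, if the two distances differ, then $\lambda:=\varrho_i(f(u),f(v))$ is the length of a path through $u$. Therefore $r(u)<2\lambda$, and $f(u),f(v)$ have radii at most $3\lambda$. This gives \eqref{eq:six}. By Claim \ref{cl:loo} and \eqref{eq:six}, up to a negligible error,
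\begin{equation}\label{eq:complete}
\sum_{\{u,v\}\not\subseteq\cA}\bar w_{uv}\,\varrho\big(f(u),f(v)\big)^s\lesssim\cE_s(f).
\end{equation}
Let $f'$ equal $o$ on $\cA$ and $f$ elsewhere. For $u\in\cA$ we have $\varrho(f(u),o)\le3r(u)$. By \eqref{eq:generic}, for each $v$, all but $\sqrt n$ points $u\in\cA$ satisfy $\varrho(f(u),f(v))\ge r(u)/2$. For those points, $\varrho(o,f(v))\le7\varrho(f(u),f(v))$. So \eqref{eq:complete} implies that, up to a negligible error,
\begin{equation}\label{eq:split}
\bar\cE_s(f')+\sum_{u\in\cA,\,v\notin\cA}\bar w_{uv}\,r(u)^s\lesssim\cE_s(f).
\end{equation}

Choose $\sigma(x)\in V_x$ independently and uniformly for $x\in X\cup\{o\}$. Apply the definition of $\beta_s$ to $\{x\colon\sigma(x)\in\cA\}$, and take expectations. This gives
\begin{equation}\label{eq:anch}
\sum_{u\in\cA}\bar\mu(u)\,r(u)^s\le\beta_s\sum_{u\in\cA,\,v\notin\cA}\bar w_{uv}\,r(u)^s.
\end{equation}
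Next, let $z_\sigma$ attain the infimum defining $\cV_s$ for the map $f'\circ\sigma$ on the template. For a template edge $xy$ and $u\in V_x$,
\[ \varrho(f'(u),z_\sigma)^s\lesssim\varrho\big(f'(u),f'(\sigma(y))\big)^s+\varrho\big(f'(\sigma(y)),z_\sigma\big)^s. \]
Multiply by $w_{xy}/|V_x|$, sum over $x,y,u$, and take expectations. The template energy of $f'\circ\sigma$ has mean $\bar\cE_s(f')$, so we obtain $\bar\cV_s(f')\lesssim\gamma^*(w,\varrho^s)\bar\cE_s(f')$. Together with \eqref{eq:split} and \eqref{eq:anch}, this proves that $\cV_s(f)\lesssim\Gamma\cE_s(f)$.

For a map into a two-point space, run the same argument with $\cA=\emptyset$. Then \eqref{eq:complete} is Claim \ref{cl:loo} for cuts, and we get $\kappa(\tilde w)\lesssim\kappa(w)$.

\subsection*{Step 4: reducing the degree}
We use the standard replacement of vertices by expanders. Scale and round $\tilde w$ so that all nonzero weights are large multiples of $d$. This changes $\gamma^*$ and $\kappa$ by bounded factors. For each $v\in M$, Theorem \ref{thm:random}(i) and (F1) provide a $d$-regular graph $C_v$ with $\tilde\mu(v)$ edges such that $\kappa(C_v)\lesssim1$ and
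\[ \gamma(C_v,\varrho^s)\lesssim(\log\log|M|)^s\lesssim(\log\Theta)^s. \]
Subdivide each edge of $C_v$ by a new vertex, called a port. Split the ports of $C_v$ into groups $P_{vu}$ of size $\tilde w_{uv}$, and join $P_{vu}$ to $P_{uv}$ by a $(d-2)$-regular bipartite graph. The result is a simple $d$-regular graph $G$.

Maps that are constant on each subdivided $C_v$ give $\gamma(G,\varrho^s)\gtrsim\gamma^*(\tilde w,\varrho^s)$, which proves (c). Conversely, let $f\colon V_G\to M$. The Poincar\'e inequality for $C_v$ and the triangle inequality provide points $z_v$ such that
\[ \sum_v\ \sum_{a\in C_v}\varrho(f(a),z_v)^s\lesssim(\log\Theta)^s\sum_{\{a,a'\}\in E_G}\varrho\big(f(a),f(a')\big)^s, \]
where $a$ also ranges over the ports. By the triangle inequality along the edges between ports, the $\tilde w$-energy of $v\mapsto z_v$ obeys the same bound. Applying Step 3 to this map proves (d). For a two-point target the factor $(\log\Theta)^s$ is absent, which proves (b) and shows that $G$ is connected. \qed

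\section{Proof of Theorem \ref{thm:counter}}\label{sec:examples}

Put $b:=(p+q)/2$. In both templates, $T$ is a large integer, $r_x=e^{x/T}$ for $0\le x\le J$, and $J$ is the least multiple of $T$ with $r_J^{q-b}\ge T^{q+1}$. The complexity is $T^{O(1)}$. We repeatedly use that $\sum_{y\ge x}r_y^{-a}\lesssim_aTr_x^{-a}$ for $a>0$.

\subsection{Proof of part (i)}\label{sec:down}
Let $X:=\{-1,0,\dots,J\}$, $r_{-1}:=1$ and $\eta:=0$. The nonzero weights are
\[ w_{-1,0}:=1,\qquad w_{0,o}:=T^{1-2p},\qquad w_{x-1,x}:=T^{-p}r_x^{-b},\qquad w_{x,o}:=T^{-2p}r_x^{-b}\qquad(1\le x\le J). \]
Take $t_1=t_2$, equal to $T^{-2}$ on $\{-1,0\}$ and to $r_x-r_{x-1}$ on $\{x-1,x\}$. Then $\mu(-1)\asymp\mu(0)\asymp1$, $\mu(o)\asymp T^{1-2p}$, and $\mu(x)\asymp w_{x-1,x}$ for $x\ge1$. We estimate the four quantities in Proposition \ref{prop:lift}.

First, since $b>p$, we have $\sum w_{xy}t(xy)^p\lesssim T^{1-2p}$.

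Second, $\kappa(w)\lesssim T$. Indeed, consider a set not containing $0$. The vertices $-1$ and $o$ are joined to $0$ by weights comparable to their masses. If $x$ is the least positive element of the set, then $\sum_{y\ge x}\mu(y)\lesssim Tw_{x-1,x}$.

Third, $\gamma^*(w,\varrho^q)\lesssim T^p$. To see this, compare each value of a map with its value at $0$, passing through $o$ when $x\ge1$. It then suffices to note that $\mu(x)\lesssim T^pw_{x,o}$ for $x\ge1$, and that $\sum_{x\ge1}\mu(x)\lesssim T^pw_{0,o}$.

Fourth, $\beta_q\lesssim T^p$. Each $x\ge1$ in a set $A$ is paid for by the edge $xo$. If $A$ meets $\{-1,0\}$, we need the denominator to be $\gtrsim T^{-p}$. Either $A$ contains some $x<J$ but not $x+1$, and then $w_{x,x+1}r_x^q\gtrsim T^{-p}$. Or $A$ contains $J$, and then $w_{J,o}r_J^q\ge T^{-p}$.

Proposition \ref{prop:lift} now gives a $d$-regular graph and a finite metric space with
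\[ \gamma_p\gtrsim T^{2p-1},\qquad\gamma_q\lesssim T^p\log^qT,\qquad\kappa\lesssim T. \]
Letting $T\to\infty$ proves part (i). \qed

\subsection{Proof of part (ii)}
The template has two kinds of edges, designed so that no chain in the target suits both. Fix $\lambda$ with $q/p<\lambda<p$, and an integer $A\ge8p/(p-1)$ with $q(1-1/A)>\theta$. In this subsection, constants may also depend on $\lambda$ and $A$. For an integer $L\to\infty$, set
\[ S:=L^{1/\lambda},\quad B:=L/S,\quad T:=L^A,\quad\eta:=T^{-1/2},\quad\delta:=L^{-c},\quad\zeta:=L\Big(\frac{32}{S\delta}\Big)^p. \]
Since $q/p<\lambda<p$, we can choose $c\in(0,1)$ so small that
\begin{equation}\label{eq:param}
S^{q/p}/L+\zeta^{1-1/p}+\zeta=o(\delta).
\end{equation}
Note also that $B/\delta\le L^2$ and $L^4\le T^{(p-1)/(2p)}$.

Let $X:=\{0,\dots,J\}$. There are \emph{short} edges $\{x,x+1\}$ of weight $r_x^{-b}$, \emph{long} edges $\{x,x+L\}$ of weight $S^{-q}r_x^{-b}$, and the edge $\{0,o\}$ of weight $T$. Let $t_1(xy):=|r_x-r_y|$. Let $t_2:=(B/\eta)t_1$ on short edges, and $t_2:=t_1$ on long edges. Take $H$ and $G$ from Proposition \ref{prop:lift}.

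We have $t\lesssim r_xB/T$ on short edges and $t\lesssim r_xSB/T$ on long edges. Thus $\sum w_{xy}t(xy)^q\lesssim(B/T)^q\sum_xr_x^{q-b}+T$, where the first term dominates by the choice of $J$. By part (c) of the proposition,
\begin{equation}\label{eq:uplow}
\gamma_q\gtrsim(T/B)^q\ge T^{q(1-1/A)}.
\end{equation}
Considering the least element of a subset of $X$, and the short edge (or the edge $\{0,o\}$) entering it, gives $\kappa(w)\lesssim T$ and $\beta_p\lesssim T\le(\delta T/B)^p$. It remains to estimate $\gamma^*(w,\varrho^p)$.

\begin{lemma}[No efficient chains]\label{lem:block}
Let $L$ be large, let $I$ be an interval of $T+1$ integers, and let $F\colon I\to M$. Put $\alpha_x:=\varrho(F(x),F(x+1))$ and $\alpha'_x:=\varrho(F(x),F(x+L))$ whenever these are defined, and let $E\ge0$ satisfy $TE^p=\sum\alpha_x^p+S^{-q}\sum(\alpha'_x)^p$. Then $\rho:=\diam F(I)\le\delta TE/B$.
\end{lemma}

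\begin{proof}
Suppose instead that $TE<B\rho/\delta$. Let $R$ be the largest radius of a point of $F(I)$, so that $\rho\le4R$. Every step satisfies $\alpha_x\le T^{1/p}E=o(\rho/L)$.

There is a subinterval $[x_0,x_1]$ on which all radii are at least $R/2$, and such that $\varrho(F(x_0),F(x_1))\ge\rho/10$. If all radii in $F(I)$ are at least $R/2$, take a pair realizing the diameter. Otherwise, start from a point of radius $R$ and stop just before the radius first drops below $R/2$. From now on we work inside $[x_0,x_1]$.

Call $x$ a \emph{jump} if $\alpha_x\ge RL/(8T)$. If $x$ is not a jump, then $\varrho_1(F(x),F(x+1))$ is realized by a path whose vertices have radii at least $R/4$. A long edge between such vertices has $t_1$-length at least $RL/(4T)$, so the path uses only short edges.

Suppose that there is no jump between $x$ and $y$, and that $|x-y|\le L$. Then $F(x)$ and $F(y)$ are joined by a path $\Pi$ of short edges with $t_1(\Pi)\le RL^2/T$. Hence $t_2(\Pi)=(B/\eta)t_1(\Pi)\le R$. By Proposition \ref{prop:lift}(a), $\Pi$ realizes $\varrho_2(F(x),F(y))$. Therefore
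\begin{equation}\label{eq:stretch}
\varrho\big(F(x),F(y)\big)\ge\eta\,t_2(\Pi)\ge B\,\varrho_1\big(F(x),F(y)\big).
\end{equation}

Divide $[x_0,x_1]$ into consecutive windows $[x,x+L]$ and at most $2L$ leftover steps. By averaging over the $L$ offsets and using H\"older's inequality, we can arrange that the sum of $\alpha'_x$ over the windows is at most $TES^{q/p}/L$. The number of jumps is at most $T(8TE/(RL))^p\le T\zeta/L$. So the windows containing a jump have at most $T\zeta$ steps in total. Also, by H\"older's inequality, any $T\xi$ steps have total length at most $TE\xi^{1-1/p}$.

Now apply \eqref{eq:stretch} to each window without jumps, and to each step of the other windows that is not a jump. Since $B(\zeta/L)^{1-1/p}\le\zeta$, we obtain
\begin{align*}
\varrho_1\big(F(x_0),F(x_1)\big)&\le o(\rho)+\frac{TE}B\cdot\frac{S^{q/p}}L+\frac{TE}B\,\zeta^{1-1/p}+TE\Big(\frac\zeta L\Big)^{1-1/p}\\
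&\le o(\rho)+\frac\rho\delta\Big(\frac{S^{q/p}}L+\zeta^{1-1/p}+\zeta\Big),
\end{align*}
which is $o(\rho)$ by \eqref{eq:param}. On $F(I)$ we have $\varrho\le\varrho_1+2\eta R$. It follows that $\rho\lesssim\eta R$.

Finally, distinct points of radius at least $R/2$ are at distance at least $R/(4T)$. Hence
\[ \frac\rho{10}\le\sum_{x_0\le x<x_1}\alpha_x\le TE^p\Big(\frac{4T}R\Big)^{p-1}\lesssim\rho\,\Big(\frac B\delta\Big)^p\Big(\frac\rho R\Big)^{p-1}\lesssim\rho\,L^{2p}\,T^{-(p-1)/2}=o(\rho), \]
a contradiction.
\end{proof}

Given $F\colon X\cup\{o\}\to M$, let $\rho_j$ and $E_j$ be the quantities of Lemma \ref{lem:block} for $I=[jT,(j+1)T]$. Minkowski's inequality and the lemma give
\[ \sum_{x\in X}\mu(x)\varrho\big(F(x),F(0)\big)^p\lesssim T\sum_je^{-bj}\Big(\sum_{i\le j}\rho_i\Big)^p\lesssim T\sum_je^{-bj}\rho_j^p\le\Big(\frac{\delta T}B\Big)^p\,T\sum_je^{-bj}E_j^p. \]
The quantity $T\sum_je^{-bj}E_j^p$ is at most a constant times the template energy of $F$, and so is $\mu(o)\varrho(F(o),F(0))^p$. Thus $\gamma^*(w,\varrho^p)\lesssim(\delta T/B)^p$. By Proposition \ref{prop:lift},
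\[ \gamma_p^{q/p}\lesssim(\delta\log T)^q\,(T/B)^q\qquad\text{and}\qquad\kappa\lesssim T. \]
By \eqref{eq:uplow}, both $\gamma_p^{q/p}$ and $\kappa^\theta$ are $o(\gamma_q)$. \qed

\part{Poincar\'e constants of random regular graphs}

From now on, $d\ge3$ and $\eps\in(0,1)$ are fixed, and constants may depend on them. In the probabilistic statements we may assume that $n$ is large, by increasing $C$.

\section{Seeds}\label{sec:seeds}

Let $\delta\in(0,1/100]$ depend only on $d$ and $\eps$. Let $r$ be a positive integer with
\begin{equation}\label{eq:range}
1/\delta\le(d-1)^r\le n^{1/2-\eps/16},
\end{equation}
and set $\ell:=\lceil\delta n/r\rceil$ and $k:=\lceil n/(\delta(d-1)^r)\rceil$. Note that $k+2\le4n/(\delta(d-1)^r)$.

Given a pairing, choose a uniform set $F$ of $\ell$ of its pairs, and let $H$ be the remaining partial pairing. Independently, order $[n]$ uniformly at random, and let $S$ consist of the first $k$ vertices, the \emph{seeds}. Call the $2\ell$ half-edges of $F$ \emph{free}. For a free half-edge $a$ at a vertex $v$, consider the first vertex at $H$-distance exactly $r$ from $v$. If it exists and lies in $S$, denote it by $\sigma(a)$; otherwise $\sigma(a)$ is undefined. In the pairing model,
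\begin{equation}\label{eq:free}
\begin{gathered}
\text{$H$ and the order determine $S$ and $\sigma$, and conditionally on them}\\
\text{$F$ is a uniform perfect matching of the free half-edges.}
\end{gathered}
\end{equation}

A vertex is \emph{tree-like} if its ball of radius $r+1$ induces a tree. A graph $G\in G(n,d)$ is \emph{good} if all but $\delta n$ of its vertices are tree-like. By (F3), \eqref{eq:range} and Markov's inequality, $G$ is good with probability $1-O(n^{-\eps/8})$.

\begin{lemma}[Distribution of the seeds]\label{lem:seeds}
Condition on a pairing whose graph $G$ is simple and good.
\begin{enumerate}
\item[(a)] If $(a,a')$ is a uniform oriented pair of $F$, then $(\sigma(a),\sigma(a'))$ is within total variation distance $7\delta$ of $(Z_0,Z_{2r+1})$.
\item[(b)] If $(a,a')$ is a uniform pair of distinct free half-edges, then $(\sigma(a),\sigma(a'))$ is within total variation distance $7\delta$ of $(U,U')$.
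\end{enumerate}
\end{lemma}

\begin{proof}
For a half-edge $a$ at a tree-like vertex $v$, let $\Sigma(a)$ be the set of endpoints of the non-backtracking walks of length $r$ from $v$ that do not start with $a$. It has $(d-1)^r$ elements. Let $\sigma^*(a)$ be its first element. If $a$ is free, then the $H$-sphere of radius $r$ around $v$ consists of those elements of $\Sigma(a)$ whose path from $v$ avoids $F$. So $\sigma(a)=\sigma^*(a)$ provided that $\Sigma(a)$ meets $S$ and the path to $\sigma^*(a)$ avoids $F$.

The first condition fails with probability at most $(1-k/n)^{(d-1)^r}\le\delta$. Given the order and one or two edges of $F$ outside the path, the second fails with probability at most $r(\ell-1)/(dn/2-1)\le\delta$. Moreover, the first elements of two disjoint sets are independent and uniformly distributed on those sets.

In case (a), $(a,a')$ is a uniform oriented edge of $G$. Except with probability $\delta$, the vertex of $a$ is tree-like. In that case the preceding observations apply to both $a$ and $a'$, and $\Sigma(a)\cap\Sigma(a')=\emptyset$. The first elements of these sets then have the law of $(Z_0,Z_{2r+1})$ given the middle edge of the walk. The total error is at most $5\delta$.

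In case (b), up to an error $O(1/\ell)$, the half-edges $a,a'$ are independent and uniform in $G$. Except with probability $2\delta+3(d-1)^{2r}/n$, their vertices are tree-like and at distance greater than $2r$. Then $\sigma^*(a),\sigma^*(a')$ are distributed as the endpoints of independent non-backtracking walks. A walk issued from a uniform half-edge has a uniform endpoint. The total error is at most $6\delta+o(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:random}(i)}

Let $\delta$ be small in terms of $d$ and $\eps$. The following mixing statement is the main step.

\begin{proposition}\label{prop:mix}
There is a positive integer $m\le(1+2\eps/3)\Lambda+O(1)$ such that, with probability $1-O(n^{-\tau})$, all $f\colon[n]\to M$ and $\theta\ge0$ satisfy
\begin{equation}\label{eq:mix}
\PP\big[\varrho\big(f(Z_0),f(Z_m)\big)>\theta\big]\ge\PP[\Delta f>\theta]-16\delta.
\end{equation}
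If $N\le n^{1/3}$, this holds for all $N$-point metric spaces simultaneously.
\end{proposition}

\begin{proof}
\emph{Case 1: $2\log_{d-1}\log N>(1-\eps/4)\log_{d-1}n$.} Take $m:=\lceil(1+\eps/4)\log_{d-1}n\rceil$. We use the standard spectral bound for the non-backtracking walk; see \cite{LP16}. The matrices $A_j$ counting non-backtracking walks of length $j$ are polynomials in the adjacency matrix $A_1$, and $A_{j+1}=A_1A_j-(d-1)A_{j-1}$ for $j\ge2$. By (F1), for any fixed $\delta'>0$, the norm of $A_m$ on mean-zero vectors is $O_{\delta'}((d-1)^{(1/2+\delta')m})$ with the required probability. The total variation distance between $(Z_0,Z_m)$ and $(U,U')$ is then $O_{\delta'}(\sqrt n\,(d-1)^{-(1/2-\delta')m})$. This is $o(1)$ for small $\delta'$, which gives \eqref{eq:mix} for every target.

\emph{Case 2: $2\log_{d-1}\log N\le(1-\eps/4)\log_{d-1}n$.} Let $r$ be the least positive integer with $(d-1)^r\ge64r\delta^{-4}\log N$, and put $m:=2r+1$. Then $m\le(1+\delta)\Lambda+O(1)$, and \eqref{eq:range} holds. Moreover,
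\begin{equation}\label{eq:entropy}
(k+2)\log N\le\delta^2\ell/16.
\end{equation}
Let $\mathcal B$ be the event, in the pairing model, that $G$ is simple and good and that \eqref{eq:mix} fails. On $\mathcal B$, fix a violating pair $(f,\theta)$ depending only on $G$. We may take $\theta$ to be a value of $\varrho$.

For free half-edges $a,a'$, let $\psi(a,a')=1$ if both seeds are defined and $\varrho(f(\sigma(a)),f(\sigma(a')))>\theta$, and let $\psi(a,a')=0$ otherwise. Let $W$ be the average of $\psi$ over all pairs of free half-edges minus its average over $F$. By Lemma \ref{lem:seeds}, on $\mathcal B$ the conditional expectation of $W$ given the pairing is at least $2\delta$. Since $W\le1$, the conditional probability that $W\ge\delta$ is at least $\delta$.

Now condition on $H$ and the order instead. The function $\psi$ is determined by $f|_S$ and $\theta$, so it belongs to a fixed list of at most $N^{k+2}$ functions. By \eqref{eq:free}, (F2) and \eqref{eq:entropy},
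\[ \delta\,\PP[\mathcal B]\le2N^{k+2}e^{-\delta^2\ell/8}\le2e^{-\delta^2\ell/16}. \]
Since $\ell\gtrsim n/\log n$ and the pairing is simple with probability at least $c_d$, the first assertion follows. For the second one, identify each target with $[N]$, and replace the threshold $\theta$ by an arbitrary symmetric relation on $[N]$. There are at most $2^{N^2}=e^{o(\ell)}$ such relations.
\end{proof}

Assume that \eqref{eq:mix} holds and that $\kappa\lesssim_d1$, as provided by (F1). Let $f\colon[n]\to M$, and put $\rho:=\E\Delta f$. Integrate \eqref{eq:mix} over $0\le\theta\le\rho$. By the triangle inequality and \eqref{eq:conc},
\[ m\|\nabla f\|_1\ge\E\varrho\big(f(Z_0),f(Z_m)\big)\ge\E\min\{\Delta f,\rho\}-16\delta\rho\ge(1-16\delta)\rho-8\kappa\|\nabla f\|_1. \]
Hence $\gamma_1\le(m+8\kappa)/(1-16\delta)\le(1+\eps)\Lambda+O(1)$. Finally, $\gamma_p^{1/p}\le\gamma_1+8p\kappa$ by Theorem \ref{thm:extra}(ii). \qed

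\section{Optimality: proof of Theorem \ref{thm:random}(ii)}\label{sec:opt}

Let $r\ge0$ and $L\ge1$ be integers, and put $b:=3(d-1)^r$. Let $M_{L,r}$ be the set of vectors $\xi\in\{0,\dots,r+1\}^L$ that have a zero coordinate and at most $b$ coordinates different from $r+1$. Then
\begin{equation}\label{eq:size}
|M_{L,r}|\le\big(L(r+1)+1\big)^b.
\end{equation}
Join two vectors if their $\ell_\infty$ distance is $1$. Let $\varrho$ be the resulting path distance in $M_{L,r}$, truncated at $2r+1$. Given $G\in G(n,d)$ and a coloring $\chi\colon[n]\to[L]$, define $f_\chi\colon[n]\to M_{L,r}$ by
\[ f_\chi(v)_i:=\min\big\{r+1,\ \dist_G\big(v,\chi^{-1}(i)\big)\big\}, \]
where the distance to an empty or unreachable set is infinite.

\begin{lemma}\label{lem:vectors}
The map $f_\chi$ is $1$-Lipschitz. Suppose that $\chi(u')\neq\chi(v')$ for all distinct $u',v'$ with $\dist_G(u,u')\le r$ and $\dist_G(v,v')\le r$. Then
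\[ \varrho\big(f_\chi(u),f_\chi(v)\big)=\min\{\dist_G(u,v),\,2r+1\}. \]
\end{lemma}

\begin{proof}
Along an edge of $G$, each coordinate changes by at most $1$. This gives the first assertion and the upper bound. Suppose that $f_\chi(u)$ and $f_\chi(v)$ are joined by a path of length $j\le2r$. The vector reached after $\lfloor j/2\rfloor$ steps has a zero coordinate $i$. Hence $f_\chi(u)_i\le\lfloor j/2\rfloor$ and $f_\chi(v)_i\le\lceil j/2\rceil\le r$. So there are vertices $u',v'$ of color $i$ within these distances of $u$ and $v$, respectively. The hypothesis forces $u'=v'$, and therefore $\dist_G(u,v)\le j$.
\end{proof}

We may assume that $N$ is large. Take $L:=b^3$, and let $r$ be the largest integer for which the right-hand side of \eqref{eq:size} is at most $N$. Then $2r+1\ge2(1-\eps)\log_{d-1}\log N-O(1)$. Extend $M_{L,r}$ arbitrarily to a metric space with $N$ points.

Let $\chi$ be uniformly random. For each pair $u,v$, the hypothesis of Lemma \ref{lem:vectors} fails with probability at most $b^2/L=1/b$. Also, $\PP[\dist_G(U,U')\le j]\le3(d-1)^j/n$ for every $j$. Consequently, some coloring satisfies
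\[ \E\Delta f_\chi\ge(1-1/b)\,\E\min\{\dist_G(U,U'),2r+1\}\ge\min\{\log_{d-1}n,\,2r+1\}-O(1). \]
Since $\nabla f_\chi\le1$, we conclude that $\gamma_p^{1/p}\ge(1-\eps)\Lambda-O(1)$. \qed

\part{Application to metric embeddings}

\section{Proof of Theorem \ref{thm:dist}}

Put $K:=\log N/\log n\ge1$.

\subsection{Proof of part (i)}
Let $\delta:=1/100$ and $A:=64/(\eps\delta^2)$. Let $r$ be the least positive integer with $(d-1)^r\ge ArK$. Then $m:=2r+1\le(1+\eps/2)\lambda+O(1)$. It suffices to bound the probability that
\begin{equation}\label{eq:small}
m\cdot c_\cM(G)\le(1-\eps/2)\log_{d-1}n.
\end{equation}
Since $c_\cM(G)\ge1$, this event is empty unless \eqref{eq:range} holds. So we may use the construction of Section \ref{sec:seeds}.

Let $\mathcal B$ be the event, in the pairing model, that $G$ is simple and good and satisfies \eqref{eq:small}. Condition on a pairing in $\mathcal B$, and fix an optimal embedding $f$, with distortion $D$ and scaling factor $s$. Let $Y$ be the set of pairs $\{a,a'\}$ of free half-edges whose seeds are defined and satisfy $\varrho(f(\sigma(a)),f(\sigma(a')))\le sm$. We always have $\varrho(f(Z_0),f(Z_m))\le sm$. Thus Lemma \ref{lem:seeds}(a) and Markov's inequality give $|F\cap Y|\ge\ell/2$ with probability at least $1-14\delta$.

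On the other hand, $Y$ is small. The two seeds of a pair in $Y$ are at graph distance at most $mD$, and $(d-1)^{mD}\le n^{1-\eps/2}$ by \eqref{eq:small}. The expected number of ordered pairs of seeds that are this close is at most $k+3k^2n^{-\eps/2}$. Each seed serves at most $3d(d-1)^r$ half-edges. Hence
\[ \E|Y|\lesssim(d-1)^{2r}\big(k+k^2n^{-\eps/2}\big)\lesssim n^{2-\eps/2}. \]
With conditional probability at least $1/2$, we therefore have both $|F\cap Y|\ge\ell/2$ and $|Y|\le n^{2-\eps/3}$.

Now condition on $H$ and the order instead. The set $Y$ is determined by $f|_S$ and by the largest value of $\varrho$ not exceeding $sm$. So the number of possibilities for $Y$ is at most
\[ N^{k+2}=n^{K(k+2)}\le n^{4\ell/(\delta^2A)}=n^{\eps\ell/16}. \]
Put $j:=\lceil\ell/2\rceil$. By \eqref{eq:free}, any $j$ prescribed pairs all lie in $F$ with probability at most $\ell^{-j}$. Since $\ell\gtrsim n/\log n$, each fixed set $Y$ with $|Y|\le n^{2-\eps/3}$ satisfies
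\[ \PP\big[|F\cap Y|\ge j\big]\le\binom{|Y|}{j}\ell^{-j}\le\Big(\frac{2e\,n^{2-\eps/3}}{\ell^2}\Big)^j\le n^{-\eps\ell/8}. \]
It follows that $\PP[\mathcal B]\le2n^{-\eps\ell/16}$. Conditioning on simplicity, and adding the probability that $G$ is not good, completes the proof. \qed

\subsection{Proof of part (ii)}
If $K<9$, the equilateral space gives distortion at most $\diam(G)$. Otherwise, put $r:=\min\{n-1,\lfloor\log_{d-1}(K/9)\rfloor\}$. By \eqref{eq:size}, $|M_{n,r}|\le n^{9(d-1)^r}\le N$, so we can extend $M_{n,r}$ to an $N$-point space. Apply Lemma \ref{lem:vectors} with the identity coloring. It embeds the metric $\min\{\dist_G,2r+1\}$ isometrically, and so $c_\cM(G)\le\max\{1,\diam(G)/(2r+1)\}$. Either $2r+1\ge\diam(G)$, or $2r+1\ge\max\{1,\lambda-O(1)\}$. \qed

\end{document}
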